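# A short proof of well-posedness for quasilinear degenerate parabolic SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the Debussche–Hofmanová–Vovelle theorem on kinetic solutions of quasilinear degenerate parabolic SPDEs. The two nonlinear requirements in the definition, the chain rule and the lower bound on the kinetic measure, are together equivalent to a family of linear inequalities. These inequalities survive weak limits, and they are all that the comparison argument needs from the two requirements. Existence then follows by taking one weak limit of solutions of Lipschitz stochastic differential equations.

## 1. The theorem and earlier work

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$ and $Z=\mathbb T\times\mathbb R$, with points $z=(x,\xi)$. We study

$$du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(u)\nabla u)\,dt+g(x,u)\cdot dW,\qquad u(0)=u_0, \tag{1}$$

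on $[0,T]\times\mathbb T$. Here $W=(W_k)_{k\ge1}$ is a sequence of independent Brownian motions for a complete right-continuous filtration $(\mathcal F_t)$, and $g:Z\to\ell^2$. We write $b=B'$ and $A=\sigma^2$, with $\sigma$ symmetric. The operator $\nabla$ acts on $x$ only, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb T)$.

**Hypotheses.** There is $\gamma\in(\frac12,1]$ such that, for every $R$ and all $|\xi|,|\zeta|\le R$,

$$|b(\xi)-b(\zeta)|+|\sigma(\xi)-\sigma(\zeta)|\le C_R|\xi-\zeta|^\gamma,\qquad |g(x,\xi)-g(y,\zeta)|\le C_R\big(|x-y|+|\xi-\zeta|^\gamma\big).$$

Moreover $|g(x,\xi)|\le C(1+|\xi|)$, and $\sigma$ has polynomial growth. Initial data are $\mathcal F_0$-measurable, with $\mathbb E\|u_0\|_p^p<\infty$ for all $p<\infty$.

These hypotheses follow from those of [DHV]. There $B\in C^2$, $\sigma$ is bounded and locally Hölder of order greater than $\frac12$, and $g$ has linear growth, with $|g(x,\xi)-g(y,\zeta)|^2\le C(|x-y|^2+|\xi-\zeta|^{1+\alpha})$ for $|\xi-\zeta|<1$ and some $\alpha>0$.

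### Kinetic solutions

We use the definitions of [DHV]. For a measure $m$ on $[0,T]\times Z$, let $|m|$ be its mass and $m_{\le t}=m([0,t]\times\cdot)$. A *kinetic measure* is a random finite nonnegative measure $m$ such that:

* $\mathbb E\,m(\{|\xi|\ge R\})\to0$ as $R\to\infty$;
* for $\phi\in C_0(Z)$, the process $m_{\le t}(\phi)$ lies in $L^2(\Omega\times[0,T])$ and has a predictable representative.

Let $u$ be predictable, with $\mathbb E\operatorname{ess\,sup}_t\|u(t)\|_p^p<\infty$ for all $p<\infty$. Put

$$f=\mathbf 1_{u>\xi},\qquad f_0=\mathbf 1_{u_0>\xi},\qquad \nu=-\partial_\xi f=\delta_{u=\xi},\qquad L=b(\xi)\cdot\nabla+A(\xi):\nabla^2 .$$

Then $u$ is a *kinetic solution* if there is a kinetic measure $m$ with the following three properties.

**(K1)** $V:=\operatorname{div}\int_0^u\sigma\,d\xi$ belongs to $L^2(\Omega\times[0,T]\times\mathbb T)$. For each $\phi\in C_b(\mathbb R)$, we have $\operatorname{div}\int_0^u\phi\sigma\,d\xi=\phi(u)V$ in $\mathcal D'(\mathbb T)$ for a.e. $(\omega,t)$.

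**(K2)** $m\ge|V|^2\nu$ almost surely.

**(K3)** For each $\varphi\in C_c^\infty(Z)$ and a.e. $(\omega,t)$,

$$\langle f(t),\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\Big(\langle f,L\varphi\rangle+\tfrac12\langle\nu,|g|^2\partial_\xi\varphi\rangle\Big)ds+\int_0^t\langle\nu,g\varphi\rangle\cdot dW-m_{\le t}(\partial_\xi\varphi).$$

In [DHV], (K3) is written with test functions in $C_c^\infty([0,T)\times Z)$. The two forms are equivalent. Indeed, integrating (K3) against $-\chi'(t)$ gives their identity for $\chi(t)\varphi(z)$, every element of $C_c^\infty([0,T))$ is such a $-\chi'$, and sums of products are dense.

> **Theorem.** Equation (1) has a unique kinetic solution. It has a representative whose paths are almost surely continuous in $L^p(\mathbb T)$ for every $p<\infty$. Two solutions satisfy, for every $t\in[0,T]$,
> $$\mathbb E\|(u_1(t)-u_2(t))^+\|_1\le\mathbb E\|(u_{1,0}-u_{2,0})^+\|_1, \tag{2}$$
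> and hence $\mathbb E\|u_1(t)-u_2(t)\|_1\le\mathbb E\|u_{1,0}-u_{2,0}\|_1$.

This contains [DHV, Theorem 2.7].

### Earlier proofs

The proof in [DHV] uses four successive approximations: a fourth-order regularization, a truncation of the flux, a viscosity, and a smoothing of the data. Removing them requires tightness, Skorokhod representation, identification of martingales, the Gyöngy–Krylov criterion, a generalized Itô formula, a fractional Sobolev estimate and a Cauchy estimate. For the doubling inequality and time continuity, that paper refers to [DV, H1].

Later work extends the theory in several directions.

* Gess and Hofmanová [GH] treat $L^1$ data with Lipschitz noise. They need fewer approximations, but prove existence through averaging lemmas, under a nondegeneracy condition.
* Dareiotis, Gerencsér and Gess [DGG] use an $L^1$ stability estimate to avoid probabilistically weak solutions, for isotropic equations of porous medium type.
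* Chen and Pang [ChP] use continuous dependence and fractional $BV$ estimates to treat $x$-dependent fluxes, with multiplicative noise independent of $x$.

For $A=0$ there is a shorter route, going back to DiPerna [D]: take a weak limit of kinetic functions, and let the comparison argument show that it is an indicator [DV, DoV]. The introduction of [DHV] explains that the authors could not follow this route for $A\ne0$, because they did not know how to relax the chain rule or obtain it from weak convergence. In the deterministic setting, Graf, Kunzinger and Mitrović [GKM] do allow non-indicator kinetic functions. Their admissibility condition is an estimate imposed on pairs of members of a family of solutions.

### What is new

1. We replace (K1) and (K2) by
$$m+2\lambda\cdot\sigma(\xi)\nabla f+|\lambda|^2\nu\ \ge0\quad\text{in }\mathcal D'((0,T)\times Z),\quad\text{for all }\lambda\in\mathbb R^N. \tag{D}$$
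Since $\nu=-\partial_\xi f$, this condition is linear in $(f,m)$. It removes the obstacle just described.

2. We show that a Lipschitz SDE satisfies (K3) and (D) up to vanishing errors. No auxiliary parabolic equation has to be solved.

One comparison estimate then gives the indicator property, uniqueness, contraction and time continuity. None of the tools listed above for removing the approximations of [DHV] is needed. We use only textbook measure theory, functional analysis and stochastic calculus.

Several ingredients are borrowed. Comparison by mollification is due to Perthame [P], the completion of the square in the diffusion to Chen and Perthame [CP], and the treatment of the noise to Debussche and Vovelle [DV]. Describing a quadratic expression by linear inequalities is familiar from optimal transport [BB]. Our approximation is a diffusive, continuous-time variant of Brenier's transport-collapse scheme [B]; see [H2] for a related stochastic BGK model when $A=0$.

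## 2. The linear formulation

**Definition.** A *relaxed solution* with datum $u_0$ is a pair $(f,m)$ with the following properties.

* The function $f(\omega,t,x,\xi)$ is measurable for the product of the predictable and Borel $\sigma$-fields. It equals $\nu_{\omega,t,x}((\xi,\infty))$ a.e., for some probability measures $\nu_{\omega,t,x}$ on $\mathbb R$.
* The measures $\nu(t)=\nu_{t,x}(d\xi)\,dx=-\partial_\xi f(t)$ satisfy $\mathbb E\operatorname{ess\,sup}_t\langle\nu(t),|\xi|^p\rangle<\infty$ for all $p<\infty$.
* $m$ is a kinetic measure with $\mathbb E|m|<\infty$.
* (K3) holds with $f_0=\mathbf 1_{u_0>\xi}$, and (D) holds almost surely.

**Lemma 1.** *If $(\mathbf 1_{u>\xi},m)$ is a relaxed solution, then $u$ is a kinetic solution. Conversely, a kinetic solution gives a relaxed solution on $[0,T']$ for every $T'<T$.*

*Proof.* Fix $\omega$, and let $f=\mathbf 1_{u>\xi}$ and $S=\sigma\nabla f$. For $V\in L^2((0,T)\times\mathbb T)$, testing with products shows that

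$$S=V\nu\iff \operatorname{div}\int_0^u\phi\sigma\,d\xi=\phi(u)V\quad\text{for all }\phi\in C_c^\infty(\mathbb R).$$

Countably many $\phi$ suffice here. By dominated convergence the identity extends to all $\phi\in C_b(\mathbb R)$, and $\phi=1$ identifies $V$.

Suppose (D) holds. Nonnegative distributions are measures, so $S$ is a vector-valued Radon measure. Take the Lebesgue decompositions $m=a\nu+m^\perp$ and $S=V\nu+S^\perp$ with respect to $\nu$. Since $\nu$ is carried by the graph of $u$, we may regard $V$ as a function of $(t,x)$. Condition (D) splits into

$$m^\perp+2\lambda\cdot S^\perp\ge0,\qquad a+2\lambda\cdot V+|\lambda|^2\ge0\quad\nu\text{-a.e.},\qquad\lambda\in\mathbb Q^N .$$

The first inequality forces $S^\perp=0$, and the second gives $a\ge|V|^2$. Thus $S=V\nu$ and $m\ge|V|^2\nu$. In particular $\mathbb E\iint|V|^2\,dx\,dt\le\mathbb E|m|<\infty$. This proves (K1) and (K2).

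Conversely, (K1) and (K2) give $m+2\lambda\cdot S+|\lambda|^2\nu\ge|V+\lambda|^2\nu\ge0$. Also $\mathbb E\,m([0,T']\times Z)<\infty$: the first property of kinetic measures controls large $\xi$, and the second controls bounded $\xi$. ∎

## 3. Comparison

Fix $\beta\in(\frac12,\gamma)$. Given $R\ge1$, take a small $\delta\le1/R$ and put $\varepsilon=\delta^\beta$. Let $\rho_\varepsilon(x)$ and $\psi_\delta(\xi)$ be standard even mollifiers. Write $[\mu]$ for the convolution on $Z$ of a distribution $\mu$ with $\rho_\varepsilon\psi_\delta$, and put $\tilde\rho=\rho_\varepsilon*\rho_\varepsilon$. Choose a smooth cutoff $\theta(\xi)$ with

$$\mathbf 1_{[-R,R]}\le\theta\le\mathbf 1_{[-2R,2R]},\qquad|\theta'|\le2/R .$$

For two relaxed solutions $(f_i,m_i)$, define

$$Q(t)=\int_Z\theta\,[f_1(t)]\,\big(1-[f_2(t)]\big),\qquad Y=1+\sum_{i=1,2}\Big(|m_i|+\operatorname*{ess\,sup}_t\langle\nu_i(t),\xi^2\rangle\Big).$$

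Then $\mathbb EY<\infty$. Let $Q^0$ be the expression $Q$ formed from the initial data.

**Lemma 2.** *If $\delta$ is small enough, depending on $R$, there is a continuous martingale $\mathcal M$ with $\mathcal M(0)=0$ such that, for a.e. $(\omega,t)$,*

$$0\le Q(t)\le Q^0+\mathcal M(t)+CY/R. \tag{3}$$

*The constant $C$ does not depend on $R$ or $\delta$.*

*Proof.* **Step 1: the mollified equation.** We omit the index $i$ in this step. Testing (K3) with translates of $\rho_\varepsilon\psi_\delta$ shows that, for a.e. $(\omega,t)$, the function $[f(t)]$ equals

$$F(t):=X(t)+\partial_\xi M(t),\qquad M(t):=[m_{\le t}], \tag{4}$$

where

$$X(t)=[f_0]+\int_0^t\Big(-\operatorname{div}[bf]+\nabla^2:[Af]-\tfrac12\partial_\xi[|g|^2\nu]\Big)ds+\int_0^t[g\nu]\cdot dW .$$

We work on $|\xi|<3R$ and construct the stochastic integral in a Sobolev space $H^l$ that embeds in $C^1$. Then $X$ is continuous and $F$ is càdlàg, with values in $C^1$. The process $M$ is nondecreasing in $t$. It is adapted for $t<T$, because it is right-continuous and has a predictable representative.

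Put $F(0-)=[f_0]$, $M(0-)=0$ and $P=-\partial_\xi F$, so that $P=[\nu]$ for a.e. $t$. By one-sided continuity, the bounds $0\le F\le1$ and $P\ge0$ hold at all $t<T$, and also for left limits.

**Step 2: the product rule.** For a càdlàg process write $F^*(s)=\frac12(F(s)+F(s-))$. At each point of $Z$, the product rule for real semimartingales gives

$$d\big(F_1(1-F_2)\big)=(1-F_2^*)\,dF_1-F_1^*\,dF_2-[g\nu_1]\cdot[g\nu_2]\,dt .$$

The stars account for the jumps, and are dropped in the $dt$ and $dW$ integrals.

Multiply by $\theta$, integrate over $Z$ using Fubini's theorem and its stochastic version, and integrate the $\partial_\xi$ terms by parts. Pure $x$-derivatives integrate to zero. We obtain

$$Q(t)=Q^0+\mathcal M(t)+I_\theta+\int_0^t(I_g+I_b+I_A)\,ds-\int_Z\theta\int_{[0,t]}\big(P_2^*\,dM_1+P_1^*\,dM_2\big). \tag{5}$$

Here, with $dq_i=dM_i-\frac12[|g|^2\nu_i]\,ds$,

$$\begin{aligned}
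\mathcal M(t)&=\int_0^t\Big(\int_Z\theta\,\big((1-F_2)[g\nu_1]-F_1[g\nu_2]\big)\Big)\cdot dW,\\
I_\theta&=-\int_Z\theta'\int_{[0,t]}\big((1-F_2^*)\,dq_1-F_1^*\,dq_2\big),\\
I_g&=\tfrac12\int_Z\theta\,\big(P_2[|g|^2\nu_1]+P_1[|g|^2\nu_2]-2[g\nu_1]\cdot[g\nu_2]\big),\\
I_b&=\int_Z\theta\,\big(F_2\operatorname{div}[bf_1]+F_1\operatorname{div}[bf_2]\big),\\
I_A&=-\int_Z\theta\,\big(F_2\,\nabla^2:[Af_1]+F_1\,\nabla^2:[Af_2]\big).
\end{aligned}$$

The integrand of $\mathcal M$ is bounded in $\ell^2$, so $\mathcal M$ is a continuous martingale. Since $|\theta'|\le2/R$, we have $|I_\theta|\le CY/R$.

**Step 3: use of (D).** Fix $\omega$ and a point of $Z$. Let $S_i=[\sigma\nabla f_i]$, and let $a_i\,dt$ be the absolutely continuous part of $dM_i$. Mollifying (D) and taking absolutely continuous parts gives, for a.e. $t$,

$$a_i+2\lambda\cdot S_i+|\lambda|^2P_i\ge0\qquad\text{for all }\lambda\in\mathbb Q^N.$$

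Hence $|S_i|^2\le a_iP_i$, and therefore

$$P_2a_1+P_1a_2\ge2\sqrt{a_1P_1\,a_2P_2}\ge2\,S_1\cdot S_2 .$$

The singular parts of $dM_i$ are nonnegative, as are the $P_i^*$. So the last term of (5), including its sign, is at most $\int_0^tI_S\,ds$, where $I_S=-2\int_Z\theta\,S_1\cdot S_2$.

**Step 4: the errors.** Write $z=(x,\xi)$ and $z'=(y,\zeta)$. We have $\int_Z\theta[\mu_1][\mu_2]=\iint K\,\mu_1(dz)\,\mu_2(dz')$, where

$$K=\tilde\rho(x-y)\,k(\xi,\zeta),\qquad k(\xi,\zeta)=\int\theta(\eta)\,\psi_\delta(\eta-\xi)\,\psi_\delta(\eta-\zeta)\,d\eta .$$

Using $\nabla_yK=-\nabla_xK$ and the symmetry of $\sigma$ and $\nabla_x^2K$, we find

$$\begin{aligned}
I_g&=\tfrac12\iint K\,|g(z)-g(z')|^2\,\nu_1(dz)\,\nu_2(dz'),\\
I_b&=-\iint f_1(z)f_2(z')\,\big(b(\xi)-b(\zeta)\big)\cdot\nabla_xK\,dz\,dz',\\
I_A+I_S&=-\iint f_1(z)f_2(z')\,\big(A(\xi)+A(\zeta)-2\sigma(\xi)\sigma(\zeta)\big):\nabla_x^2K\,dz\,dz'\\
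&=-\iint f_1(z)f_2(z')\,\big(\sigma(\xi)-\sigma(\zeta)\big)^2:\nabla_x^2K\,dz\,dz' .
\end{aligned}$$

On the support of $K$ we have $|x-y|\le2\varepsilon$, $|\xi-\zeta|\le2\delta$ and $|\xi|,|\zeta|\le3R$. Moreover,

$$k\le C/\delta,\qquad\iint k\le4R,\qquad\|\nabla^j\tilde\rho\|_1\le C\varepsilon^{-j},\qquad\iint\tilde\rho(x-y)\,\nu_1(dz)\,\nu_2(dz')=1 .$$

Since $0\le f_i\le1$, it follows that

$$I_g+|I_b|+|I_A+I_S|\le C_R\Big(\frac{\varepsilon^2}{\delta}+\delta^{2\gamma-1}+\frac{\delta^\gamma}{\varepsilon}+\frac{\delta^{2\gamma}}{\varepsilon^2}\Big).$$

As $\varepsilon=\delta^\beta$ with $\frac12<\beta<\gamma$, the right side is at most $1/R$ for small $\delta$. ∎

**Proposition 3.** *Any two relaxed solutions satisfy, for a.e. $t$,*

$$\mathbb E\int_Zf_1(t)\big(1-f_2(t)\big)\le\mathbb E\|(u_{1,0}-u_{2,0})^+\|_1. \tag{6}$$

*Every relaxed solution has the form $f=\mathbf 1_{u>\xi}$, where almost surely $u\in C([0,T];L^p(\mathbb T))$ for all $p<\infty$ and $u(0)=u_0$.*

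*Proof.* Apply Lemma 2 with $R=n$, and mark the resulting quantities with an index $n$.

We first evaluate $Q_n$ on indicators. Let $\Theta(r)=\int_0^r\theta$. Then

$$|\Theta(r+a)-r|\le(1+r^2)/n\qquad\text{for }|a|\le\delta. \tag{7}$$

If $f_i=\mathbf 1_{v_i>\xi}$, then $Q_n$ is the average of $\big(\Theta(v_1(x)+a)-\Theta(v_2(y)+a')\big)^+$ with respect to the probability density $\tilde\rho(x-y)\psi_\delta(a)\psi_\delta(a')$. Hence

$$\Big|Q_n-\iint\tilde\rho(x-y)\,\big(v_1(x)-v_2(y)\big)^+dx\,dy\Big|\le\frac{2+\|v_1\|_2^2+\|v_2\|_2^2}{n}. \tag{8}$$

**Contraction.** By (8), $\mathbb EQ_n^0\to\mathbb E\|(u_{1,0}-u_{2,0})^+\|_1$. Also $[f_i(t)]\to f_i(t)$ in $L^1_{\rm loc}(Z)$. Taking expectations in (3) and using Fatou's lemma gives (6).

**Indicator property.** From now on take both solutions equal to $(f,m)$. Then (6) gives $f(1-f)=0$ a.e. Thus almost every $\nu_{\omega,t,x}$ is a Dirac mass, and $f=\mathbf 1_{u>\xi}$ with the predictable function $u=\int(f-\mathbf 1_{\xi<0})\,d\xi$.

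**Continuity.** Put $U_n=Q_n^0+CY/n$, so that $\mathbb EU_n\to0$. By (3) and continuity, $\mathcal M_n\ge-U_n$ on $[0,T]$. Stopping $\mathcal M_n$ when it first reaches a level $c>0$ gives

$$0\ge c\,\mathbb P\big(\sup\nolimits_t\mathcal M_n\ge c\big)-\mathbb EU_n .$$

So (3) shows that $\operatorname{ess\,sup}_tQ_n\to0$ in probability.

With $X$ as in (4), define the continuous adapted $L^1(\mathbb T)$-valued process

$$w_n(t)=\rho_\varepsilon*\int\theta\,\big(X(t)-\mathbf 1_{\xi<0}\big)\,d\xi .$$

By (4), for a.e. $t$,

$$w_n=\tilde\rho*\int\Theta(u+a)\,\psi_\delta(a)\,da+\rho_\varepsilon*\int\theta'M\,d\xi .$$

Hence $\|w_n-\tilde\rho*u\|_1\le CY/n$ by (7). In the same way $w_n(0)\to u_0$, since $X(0)=[f_0]$. On the other hand, the symmetry of $\tilde\rho$ and (8) give

$$\|u-\tilde\rho*u\|_1\le2\iint\tilde\rho(x-y)\big(u(x)-u(y)\big)^+dx\,dy\le2Q_n+CY/n .$$

Thus $\operatorname{ess\,sup}_t\|u-w_n\|_1\to0$ in probability, and almost surely along a subsequence. Along it, $w_n$ is Cauchy in $C([0,T];L^1)$, and its limit is a representative of $u$.

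By Fatou's lemma, this representative is almost surely bounded on $[0,T]$ in every $L^q$, $q<\infty$. Interpolation gives continuity in every $L^p$. ∎

## 4. Existence

**Proposition 4.** *For every initial datum there is a relaxed solution.*

### The approximate operator

Let $(e,e')\in\mathbb R^N\times\mathbb R^N$ range over the cube $[-\sqrt6,\sqrt6]^{2N}$, and let $\operatorname{Av}$ denote the average over this cube. Thus $\operatorname{Av}e\otimes e=2I$. For $h\in(0,1]$, define the translation

$$\tau=\tau(\xi)=h\,\sigma(\xi)e+h^2\big(b(\xi)+e'\big).$$

Locally uniformly in $\xi$,

$$\operatorname{Av}\tau=h^2b,\qquad\tfrac12\operatorname{Av}\tau\otimes\tau=h^2A+O(h^4),\qquad\operatorname{Av}(\lambda\cdot e)\tau=2h\,\sigma\lambda. \tag{9}$$

For $v\in\bigcap_{p<\infty}L^p(\mathbb T)$, we translate each level set $\{v>\xi\}$ by $\tau(\xi)$ and add up the changes:

$$\Gamma_v(x,\xi)=\mathbf 1_{v(x-\tau)>\xi}-\mathbf 1_{v(x)>\xi},\qquad J_h(v)=h^{-2}\operatorname{Av}\int_{\mathbb R}\Gamma_v\,d\xi .$$

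Because of the term $h^2e'$, the law of $\tau(\xi)$ on $\mathbb T$ has a density bounded by a constant $C_h$ independent of $\xi$. Consequently

$$\operatorname{Av}\int|\xi|^{p-1}|\Gamma_v|\,d\xi\le C_h\big(\|v\|_p^p+|v(x)|^p\big),\qquad p\ge1,$$

which justifies the integrals below. For the same reason,

$$|J_h(v)-J_h(\tilde v)|\le C_h\big(\|v-\tilde v\|_1+|v-\tilde v|\big),\qquad J_h(0)=0 .$$

So $J_h$ is Lipschitz in every $L^p(\mathbb T)$ norm.

We have $\Gamma_v\ge0$ for $\xi\ge v(x)$ and $\Gamma_v\le0$ for $\xi<v(x)$. Therefore

$$\mu_v(\phi)=h^{-2}\operatorname{Av}\int_Z\Gamma_v(x,\xi)\int_{v(x)}^\xi\phi(x,r)\,dr\,dz$$

defines a finite nonnegative measure on $Z$. Directly from the definitions,

$$\int_{\mathbb T}\varphi(x,v)\,J_h(v)\,dx=h^{-2}\operatorname{Av}\int_Z\Gamma_v\,\varphi\,dz-\mu_v(\partial_\xi\varphi), \tag{10}$$

$$\int_{\mathbb T}\Gamma_v\,\varphi\,dx=\int_{\mathbb T}\mathbf 1_{v>\xi}\,\big(\varphi(x+\tau,\xi)-\varphi(x,\xi)\big)\,dx. \tag{11}$$

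The next lemma is the approximate form of (D).

**Lemma 5.** *For $0\le\phi\in C_c^\infty(Z)$ and $\lambda\in\mathbb R^N$,*

$$\mu_v(\phi)-2\langle\mathbf 1_{v>\xi},\lambda\cdot\sigma\nabla\phi\rangle+|\lambda|^2\int_{\mathbb T}\phi(x,v)\,dx\ge-Ch .$$

*The constant is independent of $v$ and $h$, and depends on $\phi$ only through bounds on its support and $C^2$ norm.*

*Proof.* Put $a=h\lambda\cdot e$ and $\Psi(x,\xi)=\int_{v(x)}^{\xi-a}\phi(x,r)\,dr$. Then $\Psi\ge0$ for $\xi\ge v(x)+a$, and $\Psi\le0$ otherwise. Hence

$$\big(\mathbf 1_{v(x-\tau)>\xi}-\mathbf 1_{v(x)+a>\xi}\big)\Psi\ge0 .$$

Integrating in $\xi$ gives

$$\int\Gamma_v\Psi\,d\xi\ge\int_v^{v+a}\Psi\,d\xi=-\tfrac12a^2\phi(x,v)+O(h^3).$$

Now write $\Psi=\int_v^\xi\phi\,dr-\int_{\xi-a}^\xi\phi\,dr$. By (11) and Taylor's formula,

$$\int_Z\Gamma_v\int_{\xi-a}^\xi\phi\,dr\,dz=\int_Z\mathbf 1_{v>\xi}\;a\,\tau\cdot\nabla\phi\,dz+O(h^3).$$

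Integrate the preceding inequality in $x$, average, and divide by $h^2$. The claim follows from $\operatorname{Av}a\tau=2h^2\sigma\lambda$ and $\operatorname{Av}\frac12a^2=h^2|\lambda|^2$. ∎

### The approximate equation

Define $g^h$ by mollifying $g$ in $\xi$ at scale $h$ and multiplying by the cutoff $\theta$ with $R=1/h$. Then $g^h$ is Lipschitz in $\xi$, uniformly in $x$. Also $|g^h|\le C(1+|\xi|)$ uniformly in $h$, and $g^h\to g$ locally uniformly in $\ell^2$. Consider

$$du^h=J_h(u^h)\,dt+g^h(x,u^h)\cdot dW,\qquad u^h(0)=u_0 .$$

Regard $u^h$ as a real process on the probability space $\Omega\times\mathbb T$, with filtration $\mathcal F_t\otimes\mathcal B(\mathbb T)$. The coefficients are Lipschitz, so the usual Picard iteration, with the Burkholder–Davis–Gundy inequality, converges in each norm $(\mathbb E\int_{\mathbb T}\sup_t|\cdot|^p\,dx)^{1/p}$, $p\ge2$. It yields a continuous adapted solution. Set

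$$f^h=\mathbf 1_{u^h>\xi},\qquad\nu^h=-\partial_\xi f^h,\qquad m^h=\mu_{u^h(t)}(dz)\,dt .$$

Apply the one-dimensional Itô formula to $\int_0^{u^h}\varphi(x,\xi)\,d\xi$, integrate in $x$, and use (10):

$$d\langle f^h-\mathbf 1_{\xi<0},\varphi\rangle=\Big(h^{-2}\operatorname{Av}\int_Z\Gamma_{u^h}\varphi-\mu_{u^h}(\partial_\xi\varphi)+\tfrac12\langle\nu^h,|g^h|^2\partial_\xi\varphi\rangle\Big)dt+\langle\nu^h,g^h\varphi\rangle\cdot dW. \tag{12}$$

This holds whenever $\varphi$ and $\partial_\xi\varphi$ are continuous with polynomial growth. We use it twice.

**Consistency.** Let $\varphi\in C_c^\infty(Z)$. By (9), (11) and Taylor's formula, the first term on the right of (12) is $\langle f^h,L\varphi\rangle+O(h)$. Since $g^h\to g$ uniformly on the support of $\varphi$, the pair $(f^h,m^h)$ satisfies (K3) up to an error that tends to zero in $L^2(\Omega\times[0,T])$.

**Moments.** Let $\varphi=p|\xi|^{p-2}\xi$ with $p\ge2$. The first term on the right of (12) now vanishes, by (11). With $H=1+\|u^h\|_p^p$ we obtain

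$$H(t)+p(p-1)\,m^h_{\le t}(|\xi|^{p-2})\le H(0)+C\int_0^tH\,ds+\int_0^tG\cdot dW,\qquad|G|\le CH .$$

Square this inequality, then apply Doob's inequality and Gronwall's lemma. Using $p=2$ for the mass, we get, uniformly in $h$,

$$\mathbb E\sup_t\|u^h(t)\|_p^{2p}\le C_p,\qquad\mathbb E|m^h|^2\le C. \tag{13}$$

### Proof of Proposition 4

Let $\phi_0=1$, and let $(\phi_j)_{j\ge1}$ be dense in the unit ball of $C_0([0,T]\times Z)$. By (13), the pairs $\big(f^h,(2^{-j}m^h(\phi_j))_{j\ge0}\big)$ are bounded in the Hilbert space

$$L^2_{\rm pred}\big(\Omega\times[0,T]\times Z;\ e^{-|\xi|}\,d\mathbb P\,dt\,dz\big)\times L^2(\Omega;\ell^2).$$

By weak compactness and Mazur's lemma, there are convex combinations $(\tilde f^n,\tilde m^n)$ of the pairs $(f^h,m^h)$ with $h\le1/n$ that converge in this space. After passing to a subsequence, $\tilde f^n$ converges a.e. to a predictable $f$, and almost surely $\tilde m^n(\phi_j)$ converges for every $j$. We check the definition of a relaxed solution.

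**The measure.** Almost surely the masses $|\tilde m^n|$ are bounded, so $\tilde m^n$ converges against $C_0$ to a nonnegative measure $m$. Fatou's lemma gives $\mathbb E|m|^2<\infty$. For $\phi\in C_0(Z)$, we have $\tilde m^n_{\le t}(\phi)\to m_{\le t}(\phi)$ whenever $m(\{t\}\times Z)=0$, hence for a.e. $(\omega,t)$. So $m_{\le t}(\phi)$ has a predictable representative, and $m$ is a kinetic measure.

**The function.** The limit $f$ takes values in $[0,1]$ and is nonincreasing in $\xi$, up to a null set. We have

$$\|u^h\|_p^p=\int_Zp|\xi|^{p-1}\,|f^h-\mathbf 1_{\xi<0}|\,dz .$$

Convexity, Fatou's lemma and (13) therefore give

$$\mathbb E\operatorname*{ess\,sup}_t\int_Zp|\xi|^{p-1}\,|f(t)-\mathbf 1_{\xi<0}|\,dz<\infty .$$

Hence $f$ tends to $1$ at $\xi=-\infty$ and to $0$ at $\xi=+\infty$. It is thus the tail function of probability measures $\nu_{\omega,t,x}$, and the last integral equals $\langle\nu(t),|\xi|^p\rangle$.

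**Condition (K3).** This condition is affine in $(f,m)$, so the convex combinations also satisfy it up to errors tending to zero. Almost everywhere convergence of tail functions implies that $\tilde\nu^n_{\omega,t,x}\to\nu_{\omega,t,x}$ weakly, for a.e. $(\omega,t,x)$. The measure term was treated above. All other terms converge by dominated convergence and the Itô isometry.

**Condition (D).** Let $0\le\phi\in C_c^\infty((0,T)\times Z)$. Apply Lemma 5 to $u^h(t)$ and $\phi(t)$, integrate in time, and take convex combinations:

$$\tilde m^n(\phi)+\int_0^T\big\langle\tilde f^n,\,-2\lambda\cdot\sigma\nabla\phi+|\lambda|^2\partial_\xi\phi\big\rangle\,dt\ge-C/n .$$

On the event of full probability where $\tilde f^n$ and $\tilde m^n$ converge, we may let $n\to\infty$ for all $\phi$ and $\lambda$. This gives (D). ∎

## 5. Proof of the theorem

Proposition 4 provides a relaxed solution. By Proposition 3 it has the form $\mathbf 1_{u>\xi}$, where $u$ has continuous paths in every $L^p$, $p<\infty$. By Lemma 1, $u$ is a kinetic solution.

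Let $u_1,u_2$ be arbitrary kinetic solutions. By Lemma 1, inequality (6) applies to them on every $[0,T']$ with $T'<T$. Since

$$\int_{\mathbb R}\mathbf 1_{u_1>\xi}\,(1-\mathbf 1_{u_2>\xi})\,d\xi=(u_1-u_2)^+,$$

this gives (2) for a.e. $t$, and in particular uniqueness. Every kinetic solution therefore has the continuous representative constructed above. Continuity and Fatou's lemma extend (2) to every $t\in[0,T]$. Exchanging the two solutions and adding gives the $L^1$ contraction. ∎

## References

[BB] J.-D. Benamou, Y. Brenier, A computational fluid mechanics solution to the Monge–Kantorovich mass transfer problem, *Numer. Math.* 84 (2000), 375–393.

[B] Y. Brenier, Averaged multivalued solutions for scalar conservation laws, *SIAM J. Numer. Anal.* 21 (1984), 1013–1037.

[ChP] G.-Q. Chen, P. H. C. Pang, Nonlinear anisotropic degenerate parabolic-hyperbolic equations with stochastic forcing, *J. Funct. Anal.* 281 (2021), 109222; arXiv:1903.02693.

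[CP] G.-Q. Chen, B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003), 645–668.

[DGG] K. Dareiotis, M. Gerencsér, B. Gess, Entropy solutions for stochastic porous media equations, *J. Differential Equations* 266 (2019); arXiv:1803.06953.

[DHV] A. Debussche, M. Hofmanová, J. Vovelle, Degenerate parabolic stochastic partial differential equations: quasilinear case, *Ann. Probab.* 44 (2016), 1916–1955; arXiv:1309.5817.

[DV] A. Debussche, J. Vovelle, Scalar conservation laws with stochastic forcing, *J. Funct. Anal.* 259 (2010), 1014–1042.

[D] R. J. DiPerna, Measure-valued solutions to conservation laws, *Arch. Ration. Mech. Anal.* 88 (1985), 223–270.

[DoV] S. Dotti, J. Vovelle, Convergence of approximations to stochastic scalar conservation laws, *Arch. Ration. Mech. Anal.* 230 (2018); arXiv:1611.00984.

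[GH] B. Gess, M. Hofmanová, Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE, *Ann. Probab.* 46 (2018); arXiv:1611.03600.

[GKM] M. Graf, M. Kunzinger, D. Mitrović, Well-posedness theory for degenerate parabolic equations on Riemannian manifolds, *J. Differential Equations* 263 (2017); arXiv:1612.08195.

[H1] M. Hofmanová, Degenerate parabolic stochastic partial differential equations, *Stochastic Process. Appl.* 123 (2013), 4294–4336.

[H2] M. Hofmanová, A Bhatnagar–Gross–Krook approximation to stochastic scalar conservation laws, *Ann. Inst. H. Poincaré Probab. Stat.* 51 (2015); arXiv:1305.6450.

[P] B. Perthame, Uniqueness and error estimates in first order quasilinear conservation laws via the kinetic entropy defect measure, *J. Math. Pures Appl.* 77 (1998), 1055–1064.
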